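\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\newtheorem{result}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Weakly coupled Hamilton-Jacobi systems with arbitrary coupling:
sharp solvability criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solvability, in the viscosity sense, of
\[
H_i(x,Du_i(x),u_1(x),\dots,u_m(x))=0,\qquad i=1,\dots,m,
\]
on a closed manifold. The Hamiltonians are superlinear in the gradient and
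Lipschitz in the unknown. No convexity, monotonicity or smallness of the
coupling is assumed. Under a non-resonance condition, the system and all its
sublinear perturbations are solvable if and only if the map of critical values
$\bar H:\R^m\to\R^m$ has nonzero degree. This contains the existence theorem
of P.~Ni for two equations with coupling strength $\chi<1$. For linear coupling
we obtain a necessary and sufficient condition for the same property without
assuming non-resonance. We then determine all constant $2\times2$ matrices
$\Lambda$ for which $h_i(x,Du_i)+(\Lambda u)_i=0$ is solvable for every pair of
superlinear, of convex coercive, or of coercive Hamiltonians. The three answers
are different. In particular, superlinearity cannot be replaced by coercivity
in Ni's theorem, however small $\chi>0$ is. This answers a question of Ni in
the negative.
\end{abstract}

\section{Introduction and main results}

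Let $M$ be a closed connected smooth Riemannian manifold of positive dimension,
with distance $d$ and cotangent bundle $T^*M$. We write $|p|$ for the
Riemannian norm of a covector, $|\xi|=\max_i|\xi_i|$ for $\xi\in\R^m$, and
$\|\cdot\|$ for the supremum norm. Inequalities between vectors are read
componentwise, and $a^+=\max\{a,0\}$. Given continuous functions
$H_i:T^*M\times\R^m\to\R$, we ask when the system
\begin{equation}\label{E}
H_i(x,Du_i(x),u(x))=0,\qquad x\in M,\quad i\in\{1,\dots,m\},
\end{equation}
has a solution $u=(u_1,\dots,u_m)$ in the following sense.

\begin{definition}[Viscosity solution]
A solution of \eqref{E} is a map $u\in C(M,\R^m)$ such that, for all $i$ and all
$\phi\in C^1(M)$, the number $H_i(x,D\phi(x),u(x))$ is nonpositive at the local
maximum points of $u_i-\phi$ (subsolution property) and nonnegative at its local
minimum points (supersolution property).
\end{definition}

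Most of the theory concerns monotone systems, in which $H_i$ is nonincreasing
in $u_j$ for $j\ne i$ and does not decrease when one positive constant is added
to all the components of $u$. The work related to our question falls into three
groups.
\begin{itemize}
\item Monotone systems. Perron's method and comparison principles are developed
in \cite{EL,IK}. The critical case of linear coupling is studied in
\cite{CLLN,DZ}.

\item Single equations that are not increasing in the unknown. For convex
Hamiltonians see \cite{WWY,WY,NW,DNYZ,NY}. Without convexity, Jing, Mitake and
Tran \cite[Theorem 1.2]{JMT} proved by Schauder's theorem that, on the torus,
$H(x,Du,u)=c$ is solvable for \emph{some} constant $c$ if $H$ is superlinear in
$p$ and Lipschitz in $u$. Ishii and Jin \cite{IJ} use an argument of the same
kind for the ergodic problem for systems. In these results the constants on the
right-hand side cannot be prescribed.

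\item Non-monotone systems. The Cauchy problem is treated in \cite{JWY}. For
\eqref{E}, the best result known to us is Ni's theorem \cite[Theorem 1]{Ni}. It
gives a solution when $m=2$, each $H_i$ is superlinear in $p$, Lipschitz in $u$
and uniformly increasing or uniformly decreasing in $u_i$, the decreasing
Hamiltonians are convex in $p$, and a constant $\chi$ measuring the coupling is
less than $1$ (see Remark \ref{remNi}).
\end{itemize}
Two existence questions are left open in \cite{Ni}: the case of non-monotone
linear coupling with $\chi=1$ \cite[Section 1.3]{Ni}, and whether coercivity
can replace superlinearity when $\chi<1$ \cite[Remark 2.1]{Ni}. We replace the
hypotheses of Ni's theorem by a sharp topological condition, which applies to
any number of equations and to couplings of any strength. We also settle the
first question for constant matrices and answer the second in the negative.

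\subsection{Nonlinear coupling}

All Hamiltonians below are continuous. We call $F:T^*M\to\R$ \emph{coercive} if
$F(x,p)\to+\infty$, and \emph{superlinear} if $F(x,p)/|p|\to+\infty$, as
$|p|\to\infty$, uniformly in $x$. A coercive $F$ has a \emph{critical value}
$c(F)$, the only constant $c$ for which $F(x,Dv)=c$ has a solution on $M$. We
assume for each $i$:
\begin{itemize}
\item[\textbf{(H1)}] $H_i\in C(T^*M\times\R^m)$.
\item[\textbf{(H2)}] $H_i(\cdot,\cdot,0)$ is superlinear.
\item[\textbf{(H3)}] For some $\Theta>0$, we have
$|H_i(x,p,\xi)-H_i(x,p,\eta)|\le\Theta|\xi-\eta|$ for all $x,p,\xi,\eta$.
\end{itemize}
Freezing the unknown gives a map $\bar H:\R^m\to\R^m$,
\[
\bar H_i(\xi):=c\bigl(H_i(\cdot,\cdot,\xi)\bigr),
\]
which is $\Theta$-Lipschitz by Proposition \ref{facts}(c). The non-resonance
condition is
\begin{itemize}
\item[\textbf{(H4)}] $\liminf_{|\xi|\to\infty}|\bar H(\xi)|/|\xi|>0$.
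\end{itemize}
If a continuous map $\Phi:\R^m\to\R^m$ has a bounded zero set, $\deg\Phi$
denotes its Brouwer degree at $0$ on a large ball. A continuous map
$f:M\times\R^m\to\R^m$ is called \emph{sublinear} if
$\max_x|f(x,\xi)|=o(|\xi|)$ as $|\xi|\to\infty$. Along with \eqref{E} we consider
\begin{equation}\label{Ef}
H_i(x,Du_i,u)=f_i(x,u),\qquad i\in\{1,\dots,m\}.
\end{equation}

\begin{result}\label{T1}
Assume (H1)--(H4).
\begin{itemize}
\item[(a)] If $\deg\bar H\neq0$, then \eqref{Ef} has a solution for every
sublinear $f$. In particular, \eqref{E} has a solution.
\item[(b)] If $\deg\bar H=0$, then there is $f\in C_c^\infty(\R^m,\R^m)$,
independent of $x$, for which \eqref{Ef} has no solution.
\end{itemize}
\end{result}

The hypotheses can often be checked at $p=0$, without computing $\bar H$.

\begin{corollary}\label{cor}
Assume (H1)--(H3) and one of the following conditions.
\begin{itemize}
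\item[(i)] There are signs $\tau_i\in\{\pm1\}$, constants $\lambda,C>0$ and a
matrix $(b_{ij})$ with nonnegative entries and spectral radius less than $1$
such that, for all $i$ and $x$,
\begin{equation}\label{dom}
\tau_i\sgn(\xi_i)H_i(x,0,\xi)\ge\lambda\Bigl(|\xi_i|-\sum_jb_{ij}|\xi_j|\Bigr)-C
\quad\text{if }\ |\xi_i|>\sum_jb_{ij}|\xi_j|.
\end{equation}
\item[(ii)] The functions $H_i(x,0,\cdot)$ are of class $C^1$, their gradients
lie in compact convex sets $\mathcal K_i\subset\R^m$ independent of $x$, and
every matrix whose $i$th row belongs to $\mathcal K_i$ for all $i$ is invertible.
\end{itemize}
Then (H4) holds and $\deg\bar H=\pm1$. Hence \eqref{Ef} has a solution for every
sublinear $f$.
\end{corollary}

\begin{remark}\label{remNi}
Let $m=2$ and $\{i,j\}=\{1,2\}$, and write $g_i(\xi_i,\xi_j)=H_i(x,0,\xi)$. The
hypotheses of \cite[Theorem 1]{Ni} include (H1)--(H3) and, for all $x$, $v$,
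$a\ne a'$ and $b\neq b'$,
\[
\tau_i\frac{g_i(a,v)-g_i(a',v)}{a-a'}\ge\lambda,\qquad
\Bigl|\frac{g_i(0,b)-g_i(0,b')}{b-b'}\Bigr|\le
b_{ij}\Bigl|\frac{g_i(a,v)-g_i(a',v)}{a-a'}\Bigr|,
\]
where $b_{12},b_{21}>0$ and $\chi:=b_{12}b_{21}<1$. Let $|\xi_i|>b_{ij}|\xi_j|$
and put $a=\sgn(\xi_i)b_{ij}|\xi_j|$. As in \cite[Lemma 2.2]{Ni}, these
inequalities give
\[
|g_i(0,\xi_j)-g_i(0,0)|\le\tau_i\sgn(\xi_i)\bigl(g_i(a,\xi_j)-g_i(0,\xi_j)\bigr),
\]
so that $\tau_i\sgn(\xi_i)g_i(a,\xi_j)\ge-|g_i(0,0)|$. Moving the first argument
from $a$ to $\xi_i$ yields \eqref{dom}, with $b_{11}=b_{22}=0$ and spectral
radius $\sqrt\chi$. Thus (i) contains Ni's theorem, removes its convexity
assumption and extends it to every $m$.

Condition (ii) involves no smallness. It holds, for instance, for $C^1$
Hamiltonians satisfying (H3) with $m=2$, $\partial_{u_i}H_i\ge\lambda>0$ and
$\partial_{u_2}H_1\ge0\ge\partial_{u_1}H_2$, whatever the value of $\chi$.
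\end{remark}

\subsection{Linear coupling}

Let $\Lambda(x)=(\lambda_{ij}(x))$ be a continuous $m\times m$ matrix, with no
sign conditions, and consider
\begin{equation}\label{LE}
h_i(x,Du_i)+\sum_{j=1}^m\lambda_{ij}(x)u_j=f_i(x,u),\qquad i\in\{1,\dots,m\}.
\end{equation}
Define the positively homogeneous map $G:\R^m\to\R^m$ by
\[
G_i(\xi):=\max_{x\in M}\sum_{j=1}^m\lambda_{ij}(x)\xi_j .
\]
Here non-resonance turns out to be necessary as well, and the criterion depends
only on $\Lambda$.

\begin{result}\label{T2}
Fix superlinear Hamiltonians $h_1,\dots,h_m$. The system \eqref{LE} has a
solution for every sublinear $f$ if and only if
\begin{equation}\label{G}
G^{-1}(0)=\{0\}\quad\text{and}\quad\deg G\ne0.
\end{equation}
For $m=2$, condition \eqref{G} holds if and only if $G$ is surjective.
\end{result}

We now drop superlinearity. Let $\Lambda$ be constant and consider the
unperturbed system
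\begin{equation}\label{CE}
h_i(x,Du_i)+(\Lambda u)_i=0,\qquad i\in\{1,\dots,m\}.
\end{equation}
Put $\Lambda^+:=(\lambda_{ij}^+)$. Convexity of a Hamiltonian always refers to
the variable $p$.

\begin{result}\label{T3}
Let $m=2$. On any given $M$, the system \eqref{CE} has a solution
\begin{itemize}
\item[(i)] for all superlinear $h_1,h_2$ if and only if $\det\Lambda\ne0$;
\item[(ii)] for all convex coercive $h_1,h_2$ if and only if
\begin{equation}\label{C2}
\det\Lambda\ne0\quad\text{and}\quad\det\Lambda^+\ge0;
\end{equation}
\item[(iii)] for all coercive $h_1,h_2$ if and only if
\begin{equation}\label{C3}
\det\Lambda>0\quad\text{and no vector $\xi>0$ satisfies $\Lambda\xi<0$.}
\end{equation}
\end{itemize}
Statement (i) holds for every $m$. Statement (ii) remains true if ``convex
coercive'' is replaced by the weaker condition
\begin{equation}\label{lin}
h_i(x,p)\ge a|p|-b\quad\text{for some constants }a,b>0.
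\end{equation}
\end{result}

\begin{remark}
We use the fixed point operator of \cite{JMT}, without its normalization. The
idea that superlinearity controls the oscillation of a solution is also taken
from there. For a constant invertible $\Lambda$, an unknown constant right-hand
side can be absorbed into $u$, so the existence part of Theorem \ref{T3}(i) is
within reach of the method of \cite{JMT,IJ}. It is stated for comparison with
(ii) and (iii). For $m=1$, the function $\bar H$ is a familiar tool, see for
example \cite{LZ}. Solvability under a whole class of perturbations is in the
spirit of the stably solvable maps of \cite{FMV}, and conditions like \eqref{G}
are classical for linear complementarity problems \cite{CPS}.
\end{remark}

\begin{remark}
When one of our conditions fails, the theorems provide \emph{some} data for
which there is no solution. A particular system may still be solvable. We do not
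know the analogues of \eqref{C2} and \eqref{C3} for $m\ge3$ or for matrices
depending on $x$.
\end{remark}

\subsection{Examples}

For a constant $2\times2$ matrix with nonzero diagonal entries, Ni's constant is
$\chi=|\lambda_{12}\lambda_{21}|/|\lambda_{11}\lambda_{22}|$.

\begin{example}
Let $0<\varepsilon<1$. The matrices
\[
\begin{pmatrix}1&\varepsilon\\ \varepsilon&-1\end{pmatrix},\qquad
\begin{pmatrix}-1&\varepsilon\\ \varepsilon&-1\end{pmatrix}
\]
have $\chi=\varepsilon^2$ and $\det\Lambda^+=-\varepsilon^2$. By Theorem
\ref{T3}(ii), for each of them there are convex coercive Hamiltonians such that
\eqref{CE} has no solution. So the question in \cite[Remark 2.1]{Ni} has a
negative answer, both with one decreasing equation and with two.
\end{example}

\begin{example}
Let $a>0$. The matrices
\[
\begin{pmatrix}1&a\\ -a&1\end{pmatrix},\qquad
\begin{pmatrix}1&a\\ a&1\end{pmatrix},\qquad
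\begin{pmatrix}1&-a\\ -a&1\end{pmatrix}
\]
all have $\chi=a^2$. The first gives a solvable system for all coercive
Hamiltonians and all $a$, including $\chi=1$. For $a>1$, the second satisfies
the condition in (i) but not \eqref{C2}, while the third satisfies \eqref{C2}
but not \eqref{C3}.
\end{example}

\begin{example}
Pointwise invertibility of $\Lambda(x)$ is neither sufficient nor necessary for
\eqref{G}. If $M=\R/2\pi\mathbb Z$ and $\Lambda(x)$ is the rotation by the angle
$x$, then $G\ge0$, so $G$ is not surjective. If the rows of $\Lambda(x)$ are
$(1,\alpha(x))$ and $(1,\beta(x))$, then $G$ is surjective exactly when
\[
(\max\alpha-\max\beta)(\min\alpha-\min\beta)>0,
\]
and this allows $\det\Lambda=\beta-\alpha$ to change sign.
\end{example}

Section \ref{S2} contains the proofs of Theorem \ref{T1} and Corollary
\ref{cor}. Sections \ref{S3} and \ref{S4} are devoted to Theorems \ref{T2} and
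\ref{T3}. The facts about single equations that we need are gathered in
Appendix \ref{App}. For the Brouwer and Leray--Schauder degrees we refer to
\cite{De}.

\section{Proof of Theorem \ref{T1}}\label{S2}

We attach a Leray--Schauder index to the system. Large solutions are almost
constant relative to their size, and this allows us to deform the system to the
finite-dimensional equation $\bar H(\xi)=0$ without changing the index. Fix
$x_0\in M$ and put $X=C(M,\R^m)$.

\subsection{The index of a system}\label{Sind}

Consider a family of systems
\begin{equation}\label{fam}
F_i(x,Du_i(x),t,u(x),u(x_0))=0,\qquad t\in[0,1],
\end{equation}
where each $F_i(x,p,t,\eta,\xi)$ is continuous, and coercive in $p$ uniformly for
$(t,\eta,\xi)$ in bounded sets. For $u\in X$ let $T_tu=v$, where $v_i$ is the
solution of the single equation
\[
v_i+F_i(x,Dv_i,t,u(x),u(x_0))=u_i(x).
\]
By Lemma \ref{cont}, the map $(t,u)\mapsto T_tu$ is continuous and sends bounded
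sets to relatively compact sets. The fixed points of $T_t$ are exactly the
solutions of \eqref{fam}. When they form a bounded set, we define the
\emph{index} of the system as the Leray--Schauder degree of $I-T_t$ at $0$ on a
large ball of $X$. A system with nonzero index has a solution. If the solutions
of \eqref{fam} are bounded uniformly in $t$, the index does not depend on $t$.

\begin{lemma}\label{flat}
Assume (H1)--(H3). Let $t_n\in[0,1]$ and $g^n\in X$, and let $u^n$ solve
\[
H_i\bigl(x,Du_i^n,t_nu^n+(1-t_n)\xi^n\bigr)=g_i^n(x),\qquad \xi^n:=u^n(x_0).
\]
Suppose that $\|u^n\|+\|g^n\|=O(r_n)$, where $r_n\to\infty$. Then
$\|u^n-\xi^n\|=o(r_n)$ and, for any vectors $a^n\in\R^m$,
\[
|\bar H(\xi^n)-a^n|\le\|g^n-a^n\|+o(r_n).
\]
\end{lemma}

\begin{proof}
For every $k>0$ there is $C_k$ with $H_i(x,p,0)\ge k|p|-C_k$. By (H3) and
Proposition \ref{facts}(a), we have $k|Du_i^n|\le C_k+Cr_n$ almost everywhere,
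with $C$ independent of $k$ and $n$. Hence
$\limsup_n\|u^n-\xi^n\|/r_n\le C\diam(M)/k$, which proves the first assertion.

Put $e_n=\|g^n-a^n\|+\Theta\|u^n-\xi^n\|$. By (H3),
\[
a_i^n-e_n\le H_i(x,Du_i^n,\xi^n)\le a_i^n+e_n
\]
in the viscosity sense. Proposition \ref{facts}(c) gives
$|\bar H_i(\xi^n)-a_i^n|\le e_n$.
\end{proof}

\begin{proposition}\label{index}
Assume (H1)--(H4), and let $f$ be sublinear. Then the solutions of \eqref{Ef}
form a bounded set, and the index of \eqref{Ef} equals $\deg\bar H$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Consider the family
\[
H_i\bigl(x,Du_i,tu+(1-t)u(x_0)\bigr)=tf_i(x,u).
\]
Suppose that it has solutions $u^n$, for parameters $t_n$, with
$r_n:=\|u^n\|\to\infty$. The right-hand sides are $o(r_n)$. Lemma \ref{flat} with
$a^n=0$ gives $|\xi^n|/r_n\to1$ and $\bar H(\xi^n)=o(r_n)$, contrary to (H4). So
the solutions are uniformly bounded, and \eqref{Ef} has the same index as
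\begin{equation}\label{frozen}
H_i(x,Du_i,u(x_0))=0.
\end{equation}

\textbf{Step 2.} Let $H_i^t=tH_i+(1-t)|p|$, and let $\bar H_i^t(\xi)$ be the
critical value of $H_i^t(\cdot,\cdot,\xi)$. It is continuous in $(t,\xi)$ by
Lemma \ref{cont}. Consider the family
\[
H_i^t(x,Du_i,\xi)-\bar H_i^t(\xi)+\bar H_i(\xi)=0,\qquad\xi=u(x_0).
\]
If $u$ is a solution, uniqueness of the critical value forces $\bar H(\xi)=0$.
Thus $\xi$ is bounded by (H4), and coercivity then bounds $Du$, uniformly in
$t$. For $t=1$ the system is \eqref{frozen}. Since $\bar H^0=0$, for $t=0$ it is
\begin{equation}\label{eik}
|Du_i|+\bar H_i(u(x_0))=0.
\end{equation}

\textbf{Step 3.} Let $(Ju)_i$ be the solution of $v+|Dv|=u_i$. By comparison,
$\min u_i\le(Ju)_i\le\max u_i$. The operator associated with \eqref{eik} is the
endpoint $S_1$ of the compact homotopy
\[
S_tu=tJu+(1-t)u(x_0)-\bar H(u(x_0)).
\]
If $u=S_tu$ and $t<1$, then $\osc u_i\le t\osc u_i$ for all $i$. So $u$ is
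constant, $Ju=u$ and $\bar H(u)=0$. Together with Step 2, this shows that the
fixed points of $S_t$ are uniformly bounded.

Finally, $S_0$ takes its values in the subspace $\R^m\subset X$ of constant
maps, on which $I-S_0=\bar H$. By the reduction property of the Leray--Schauder
degree, the index is $\deg\bar H$.
\end{proof}

\subsection{Nonzero degree}

Theorem \ref{T1}(a) is an immediate consequence of Proposition \ref{index}.

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{cbounds} and the connectedness of $M$, for each $\xi$ and $i$ there is
$y_i\in M$ with $\bar H_i(\xi)=H_i(y_i,0,\xi)$.

(i) Put $B=(b_{ij})$. The positive vector $e=\sum_{k\ge0}B^k(1,\dots,1)^T$
satisfies $Be\le qe$ for some $q<1$. Given $\xi\ne0$, choose $i$ maximizing
$|\xi_i|/e_i$. Then $\sum_jb_{ij}|\xi_j|\le q|\xi_i|$ and $|\xi_i|\ge c|\xi|$,
with $c>0$ independent of $\xi$. By \eqref{dom},
\[
\tau_i\sgn(\xi_i)\bar H_i(\xi)\ge\lambda(1-q)c|\xi|-C.
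\]
This gives (H4). It also shows that the linear homotopy from $\bar H$ to
$\xi\mapsto(\tau_1\xi_1,\dots,\tau_m\xi_m)$ has no large zeros. Hence
$\deg\bar H=\tau_1\cdots\tau_m$.

(ii) Let $\mathcal K$ be the compact convex set of matrices with rows in
$\mathcal K_1,\dots,\mathcal K_m$, and fix $A_0\in\mathcal K$. There is $c>0$
such that $|A\xi|\ge c|\xi|$ for all $A\in\mathcal K$. By the mean value theorem
applied to $H_i(y_i,0,\cdot)$, for every $\xi$ and $t\in[0,1]$ there is
$A\in\mathcal K$ with $|(1-t)\bar H(\xi)+tA_0\xi-A\xi|\le C$, where $C$ is a
fixed constant. Hence (H4) holds and $\deg\bar H=\sgn\det A_0$.
\end{proof}

\subsection{Zero degree}

We prove Theorem \ref{T1}(b). Since $\bar H$ is Lipschitz, there are
$R_n\to\infty$ such that $\bar H(R_n\,\cdot)/R_n$ converges locally uniformly to
a map $\Phi$. By (H4), $|\Phi(\xi)|\ge c|\xi|$ for some $c>0$, and
$\deg\Phi=\deg\bar H=0$.

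By Hopf's theorem \cite[Chapter 5]{Hi}, a map of degree zero from the boundary
of a ball of $\R^m$ to $\R^m\setminus\{0\}$ extends continuously to the ball
without zeros. So there is a continuous nowhere vanishing map $\Psi$ that equals
$\Phi$ for $|\xi|\ge1$. Since $\inf|\Psi|>0$, mollifying $\Phi-\Psi$ gives
$g\in C_c^\infty(\R^m,\R^m)$ such that $\Phi-g$ has no zeros.

Put $f^n(\xi)=R_ng(\xi/R_n)$, and suppose that \eqref{Ef} with $f=f^n$ has a
solution $u^n$ for every $n$. Let $r_n=\max\{R_n,\|u^n\|\}$ and
$\xi^n=u^n(x_0)$. The maps $f^n$ have a common Lipschitz constant and
$\|f^n\|=O(R_n)$. So Lemma \ref{flat}, with $a^n=f^n(\xi^n)$, gives
\[
\|u^n-\xi^n\|=o(r_n),\qquad \bar H(\xi^n)-f^n(\xi^n)=o(r_n).
\]
If $r_n/R_n$ is bounded along a subsequence, then $\xi^n/R_n$ has a limit point
$\zeta$ with $\Phi(\zeta)=g(\zeta)$, which is impossible. Otherwise
$r_n/R_n\to\infty$. Then $|\xi^n|/r_n\to1$ and $\bar H(\xi^n)=o(r_n)$, contrary
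to (H4). Hence some $f^n$ has the required property. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

The Hamiltonians $H_i(x,p,\xi)=h_i(x,p)+(\Lambda(x)\xi)_i$ satisfy (H1)--(H3).
By \eqref{cbounds},
\begin{equation}\label{HG}
G_i(\xi)+\min h_i\le\bar H_i(\xi)\le G_i(\xi)+\max_xh_i(x,0).
\end{equation}
If $G^{-1}(0)=\{0\}$, then (H4) holds by homogeneity and $\deg\bar H=\deg G$. In
this case the equivalence follows from Theorem \ref{T1}. Otherwise $G^{-1}(0)$
is a nontrivial closed cone, hence connected and unbounded, and we must find a
sublinear $f$ for which there is no solution. We first push the zeros of $G$ to
infinity, by a standard construction of obstruction theory.

\begin{lemma}\label{push}
Let $G:\R^m\to\R^m$ be a Lipschitz map whose zero set $Z$ is connected and
unbounded. Then there is a bounded continuous map $g$ such that $G-g$ has no
zeros.
\end{lemma}

\begin{proof}
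If $m=1$, then $G$ does not change sign and a constant $g$ works. Let $m\ge2$.
Let $\mathcal Q$ be the set of closed unit lattice cubes that meet $Z$, and call
two cubes adjacent if they share a facet. The cubes containing a given point are
linked by adjacency and cover a neighborhood of that point. Hence $\mathcal Q$
is a connected, infinite, locally finite graph.

Take a rooted spanning tree of this graph. If the subtree below $Q$ is finite,
let $\pi(Q)$ be the parent of $Q$. If it is infinite, let $\pi(Q)$ be a child of
$Q$ with infinite subtree. The map $\pi$ has no cycles. Each $Q$ has finitely
many iterated preimages, since these are ancestors of $Q$ or lie in finite
subtrees attached to $Q$ or to its ancestors. Call $Q\cap\pi(Q)$ the \emph{exit}
of $Q$.

Choose $L>0$ with $|G|\le L$ on all cubes of $\mathcal Q$, and let
$Y=\{\eta:0<|\eta|\le L\}$. Put $\Psi=G$ on the lattice cubes that are not in
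$\mathcal Q$. Since $Y$ is homotopy equivalent to $\mathbb S^{m-1}$, every map
$\mathbb S^k\to Y$ with $k\le m-2$ extends to the ball. So, by induction on the
dimension, we can extend $\Psi$ with values in $Y$ to all remaining faces of
dimension at most $m-1$, except the exits.

We now fill the cubes of $\mathcal Q$ by induction on the number of their
iterated preimages. When $Q$ is reached, $\Psi$ is defined, with values in $Y$,
on $\partial Q$ minus the relative interior of the exit of $Q$, and nowhere else
in $Q$. This set is a retract of $Q$, so $\Psi$ extends to a map $Q\to Y$. The
resulting map $\Psi$ is continuous on $\R^m$ and has no zeros, and $g=G-\Psi$
satisfies $|g|\le2L$.
\end{proof}

\noindent\textbf{Step 1.} Suppose that $G^{-1}(0)\ne\{0\}$, and take $g$ from
Lemma \ref{push}. Let $\Sigma$ be the set of positive nondecreasing
$1$-Lipschitz functions on $[0,\infty)$. For $\sigma\in\Sigma$ put
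\[
f^\sigma(\xi)=\sigma(|\xi|)\,g\bigl(\xi/\sigma(|\xi|)\bigr).
\]
We claim that for every integer $k\ge1$ there is $S_k\ge k$ such that, whatever
$\sigma\in\Sigma$, the system \eqref{LE} with $f=f^\sigma$ has no solution
satisfying
\begin{equation}\label{Sk}
\sigma(\|u\|)\ge S_k+\|u\|/k.
\end{equation}
If not, there are $\sigma_n\in\Sigma$ and corresponding solutions $u^n$ with
$r_n:=\sigma_n(\|u^n\|)\to\infty$ and $\|u^n\|\le kr_n$. We have
$\|f^{\sigma_n}(u^n)\|\le\|g\|r_n$. By Lemma \ref{flat}, along a subsequence
$u^n/r_n$ converges uniformly to a constant $\zeta$. Moreover,
\[
0\le r_n-\sigma_n(|u^n(x)|)\le\|u^n\|-|u^n(x)|=o(r_n)
\]
uniformly in $x$, so $f^{\sigma_n}(u^n)/r_n\to g(\zeta)$ uniformly. Lemma
\ref{flat} with $a^n=r_ng(\zeta)$ and \eqref{HG} now give $G(\zeta)=g(\zeta)$.
This contradiction proves the claim.

Take $\sigma(r)=\min_{k\ge1}(S_k+r/k)$. Then $\sigma\in\Sigma$ and
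$\sigma(r)=o(r)$, so $f^\sigma$ is sublinear. Every $u\in X$ satisfies
\eqref{Sk} for some $k$. Hence \eqref{LE} with $f=f^\sigma$ has no solution.

\medskip
\noindent\textbf{Step 2.} It remains to prove the last assertion. Under
\eqref{G}, the map $G$ is proper and has nonzero degree, so it is surjective.
Conversely, let $m=2$ and let $G$ be surjective. The function $G_1$ is convex and
positively homogeneous, and it takes a negative value. On the unit circle it is
therefore negative on an open arc of length at most $\pi$, zero at the two
endpoints, and positive elsewhere. Since $(0,1)$ and $(0,-1)$ are values of $G$,
the function $G_2$ is positive at one endpoint and negative at the other. Thus
$G$ does not vanish on the circle, and its winding number is $\pm1$. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

Existence will follow from a priori bounds along a deformation to superlinear
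Hamiltonians, and non-existence from explicit constructions. Conditions
\eqref{C2} and \eqref{C3} are invariant under exchanging the two indices.

A convex coercive $h$ satisfies \eqref{lin}. Indeed, choose $R>0$ with
$h(x,p)\ge h(x,0)+1$ for $|p|=R$. By convexity, $h(x,p)\ge h(x,0)+|p|/R$ for
$|p|\ge R$.

\begin{lemma}\label{alg}
Up to exchanging the indices, the following statements hold.
\begin{itemize}
\item[(a)] Condition \eqref{C2} holds if and only if either $\det\Lambda>0$ and
all entries are positive, or $\det\Lambda\ne0$ and $\lambda_{12}\le0$.
\item[(b)] Condition \eqref{C3} holds if and only if $\det\Lambda>0$ and either
all entries are positive or $\lambda_{12}\le0\le\lambda_{22}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), let $\det\Lambda>0$. The solutions of
$\Lambda\xi<0$ are the vectors
\[
\xi=(\det\Lambda)^{-1}\bigl(-\lambda_{22}\eta_1+\lambda_{12}\eta_2,\
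\lambda_{21}\eta_1-\lambda_{11}\eta_2\bigr),\qquad\eta>0.
\]
If $\lambda_{12}\le0\le\lambda_{22}$, they all have $\xi_1\le0$. If all entries
are positive, \eqref{C3} is clear.

Conversely, suppose that neither alternative holds, for either order of the
indices. If $\lambda_{12}>0>\lambda_{11}$, then $\eta=(\varepsilon,1)$ gives
$\xi>0$ for small $\varepsilon$. The case $\lambda_{21}>0>\lambda_{22}$ is
symmetric. Outside these two cases, $\lambda_{12}>0$ would imply successively
$\lambda_{11}\ge0$, $\lambda_{21}>0$ and $\lambda_{22}\ge0$. Since
$\det\Lambda>0$, all entries would then be positive. So $\lambda_{12}\le0$, and
likewise $\lambda_{21}\le0$. Both diagonal entries are then negative, and
$\xi=(1,1)$ satisfies $\Lambda\xi<0$.
\end{proof}

\subsection{Existence}

For constant $\Lambda$ we have $G(\xi)=\Lambda\xi$. By Proposition \ref{index}
and \eqref{HG}, if the $h_i$ are superlinear and $\det\Lambda\ne0$, then
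\eqref{CE} has index $\sgn\det\Lambda\neq0$. This proves sufficiency in (i), for
every $m$.

For (ii) and (iii), put $h_i^t=h_i+t|p|^2$ and consider
\begin{equation}\label{ht}
h_i^t(x,Du_i)=w_i,\qquad w:=-\Lambda u,\qquad t\in[0,1].
\end{equation}
The Hamiltonians $h_i^1$ are superlinear. By Section \ref{Sind}, sufficiency in
(ii) and (iii) therefore follows from the next proposition.

\begin{proposition}
Assume either \eqref{C2} and \eqref{lin}, or \eqref{C3} and coercivity. Then the
solutions of \eqref{ht} are bounded uniformly in $t$.
\end{proposition}

\begin{proof}
All constants below are independent of $t$ and $u$. Choose $C_0$ with
$h_i\ge-C_0$ and $h_i(x,0)\le C_0$, and let $x_i$ be a minimum point of $u_i$.
Proposition \ref{facts}(a) and the supersolution property give
\begin{equation}\label{w}
w_i\ge-C_0\ \text{ on }M,\qquad w_i(x_i)\le C_0.
\end{equation}
We order the indices as in Lemma \ref{alg}.

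\textbf{Case 1: all entries are positive and $\det\Lambda>0$.} Put
$d_1=u_1(x_2)-u_1(x_1)\ge0$ and $d_2=u_2(x_1)-u_2(x_2)\ge0$. The inequalities
$w_i(x_j)-w_i(x_i)\ge-2C_0$ read
\[
\lambda_{11}d_1\le\lambda_{12}d_2+2C_0,\qquad
\lambda_{22}d_2\le\lambda_{21}d_1+2C_0.
\]
Since $\det\Lambda>0$, they bound $d_1$ and $d_2$, hence $w(x_1)-w(x_2)$. By
\eqref{w}, the vectors $w(x_1)$ and $w(x_2)$ are bounded, and so are $u(x_1)$ and
$u(x_2)$. Thus $u_1$ and $u_2$ are bounded below. The inequality
$\lambda_{11}u_1+\lambda_{12}u_2\le C_0$ bounds them above.

\textbf{Case 2: $\lambda_{12}=0$.} Suppose that $v$ solves
$h_i^t(x,Dv)=g(x)-\lambda v$, with $\lambda\neq0$ and $\|g\|\le C$. As in
\eqref{w}, $\min v$ is bounded and $\lambda v\le C+C_0$. So $v$ is bounded if
$\lambda>0$. Under \eqref{lin} we have $|Dv|\le C'(1+|v|)$, and Gronwall's
inequality along geodesics bounds $v$ for either sign of $\lambda$. We apply this
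first to $u_1$ and then to $u_2$. This is possible because the diagonal entries
are nonzero, and are positive under \eqref{C3}.

\textbf{Case 3: $\lambda_{12}<0$.} Let $z$ be a minimum point of
\[
w_1+u_1=(1-\lambda_{11})u_1+|\lambda_{12}|u_2.
\]
Comparing with $x_1$, we get $w_1(z)+u_1(z)\le C_0+\min u_1$. Hence
\[
w_1(z)\le C_0,\qquad u_1(z)\le\min u_1+2C_0.
\]
Near $z$ we have $h_1(x,Du_1)\le C_0+1$ almost everywhere. So
$|u_1(x)-u_1(z)|\le L\,d(x,z)$ for $x$ near $z$, where $L$ depends only on $h_1$
and $C_0$. By the choice of $z$,
\[
u_2(x)\ge u_2(z)-L'd(x,z)\quad\text{near }z,\qquad
L':=L|1-\lambda_{11}|/|\lambda_{12}|.
\]
Lemma \ref{cone} gives $w_2(z)\le\max_{|p|\le L'}h_2^1(z,p)\le C$. Thus $w(z)$ is
bounded, and we obtain
\begin{equation}\label{z}
|u(z)|\le C,\qquad u_1\ge-C\ \text{ on }M.
\end{equation}

Under \eqref{lin} we have $|Du_i|\le C(1+|u|)$, and Gronwall's inequality along
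geodesics from $z$ bounds $u$.

Under \eqref{C3} we have $\lambda_{22}\ge0$ and $\det\Lambda>0$. The identity
\[
\lambda_{22}w_1+|\lambda_{12}|w_2=-(\det\Lambda)u_1,
\]
together with \eqref{w} and \eqref{z}, shows that $u_1$ and $w_2$ are bounded.
Coercivity then bounds $Du_2$, and \eqref{z} bounds $u_2$.
\end{proof}

\subsection{Non-existence for convex Hamiltonians}

All our counterexamples have the form
\begin{equation}\label{k}
k_i(x,Du_i)=w_i,\qquad w:=f(x)-\Lambda u,
\end{equation}
where $k_i\ge0$ is coercive and $k_i(x,0)=0$. This is \eqref{CE} with
$h_i=k_i-f_i$. As in \eqref{w}, every solution satisfies
\begin{equation}\label{w0}
w_i\ge0\ \text{ on }M,\qquad w_i=0\ \text{ at the minimum points of }u_i.
\end{equation}

Suppose first that $\det\Lambda=0$, with $m$ arbitrary. Take $k_i=N|p|+|p|^2$,
and let $f$ be a constant vector outside the range of $\Lambda$. A solution has
$|Du_i|\le\|w\|/N$. Since each $w_i$ vanishes somewhere, it follows that
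$\|w\|\le C\|w\|/N$, with $C$ depending only on $\Lambda$ and $M$. For $N>C$ we
get $\Lambda u=f$, which is impossible. So $\det\Lambda\ne0$ is necessary in all
three statements, and (i) is proved.

The remaining constructions use a penalization that allows a function to rise
inside a ball but not to fall there.

\begin{lemma}\label{gadget}
Let $U\subset M$ be a sufficiently small open geodesic ball. There are a
continuous function $\kappa:T^*M\to[0,\infty)$, convex and positively homogeneous
of degree one in $p$, a smooth function $\phi:M\to[0,1]$ supported in $U$ with
$\max\phi=1$, and $\ell>0$, with the following properties.
\begin{itemize}
\item[(a)] $\kappa(x,D\phi(x))=0$ for all $x$.
\item[(b)] Any $y\in M\setminus U$ can be joined to any $x\in M$ by a piecewise
smooth unit speed curve $\gamma$ of length at most $\ell$ such that
\[
v(\gamma(t))-v(\gamma(s))\ge-\int_s^tg(\gamma(\tau))\,d\tau,\qquad s\le t,
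\]
whenever $v$ is Lipschitz, $g$ is continuous and $\kappa(\cdot,Dv)\le g$ almost
everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Write $U=\{\rho<4r\}$, where $\rho$ is the distance to the center and $5r$ is
less than the injectivity radius. Let $\eta:M\to[0,1]$ be continuous, supported
in $\{r<\rho<4r\}$ and equal to $1$ on $\{2r\le\rho\le3r\}$. Put
\[
\kappa(x,p)=(1-\eta(x))|p|+\eta(x)\langle p,\nabla\rho(x)\rangle^+.
\]
Let $\phi$ be a smooth nonincreasing function of $\rho$, equal to $1$ for
$\rho\le2r$ and to $0$ for $\rho\ge3r$. Then (a) holds.

The set $M\setminus U$ is a compact connected manifold with boundary. Let
$\gamma$ run in this set and then, if $x\in U$, radially inwards to $x$. Its
length can be bounded independently of $x$ and $y$, and
$-\langle p,\dot\gamma\rangle\le\kappa(\gamma,p)$ for all $p$. This gives (b) for
smooth $v$. The general case follows from Proposition \ref{facts}(e).
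\end{proof}

\begin{proposition}
If $\det\Lambda\ne0$ and $\det\Lambda^+<0$, then \eqref{CE} has no solution for
some convex coercive $h_1,h_2$.
\end{proposition}

\begin{proof}
We have $\lambda_{12},\lambda_{21}>0$ and
$\lambda_{12}\lambda_{21}>\lambda_{11}^+\lambda_{22}^+$. Take small balls
$U_1,U_2$ with disjoint closures, and $\kappa_i,\phi_i$ from Lemma \ref{gadget}.
Let $f_i$ be continuous, equal to $1$ on $U_i$ and to $0$ on the other ball. Put
$K=\max_i\|D\phi_i\|$, and fix $\delta>0$ with
\begin{equation}\label{delta}
(\lambda_{11}^++\delta K)(\lambda_{22}^++\delta K)<\lambda_{12}\lambda_{21}.
\end{equation}
Consider \eqref{k} with
\[
k_i(x,p)=\delta|p|+N\kappa_i(x,p),
\]
and suppose that it has a solution $u^N$ for every $N\in\mathbb N$. Put
$s_N=(1+\|u^N\|)^{-1}$ and $v^N=s_Nu^N$. By homogeneity,
\[
\delta|Dv_i^N|+N\kappa_i(x,Dv_i^N)=W_i^N,\qquad W^N:=s_Nf-\Lambda v^N.
\]
The maps $W^N$ are uniformly bounded, so the $v^N$ are equi-Lipschitz. Along a
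subsequence, $s_N\to s\ge0$ and $v^N\to v$ uniformly, where
\[
s+\|v\|=1,\qquad W:=sf-\Lambda v\ge0.
\]
Lemma \ref{gadget}(b) gives $v_i^N(x)\ge v_i^N(y)-C/N$ for $y\notin U_i$ and
$x\in M$. Hence $v_i$ equals its minimum $\mu_i$ on $M\setminus U_i$. Put
$d_i=\max v_i-\mu_i$.

Let $b>d_1$. For large $N$ we have $\osc v_1^N<b$, so $v_1^N-b\phi_1$ attains its
minimum at a point where $\phi_1>0$. At that point $W_1^N\le\delta Kb$, by the
supersolution property and Lemma \ref{gadget}(a). Letting $N\to\infty$ and then
$b\downarrow d_1$, we find $y$ in the support of $\phi_1$ with
$W_1(y)\le\delta Kd_1$. Since $f_1(y)=1$ and $v_2(y)=\mu_2$,
\begin{equation}\label{Wy}
\delta Kd_1\ge W_1(y)\ge s-\lambda_{11}\mu_1-\lambda_{11}^+d_1-\lambda_{12}\mu_2.
\end{equation}
At a maximum point $z\in U_2$ of $v_2$ we have
\[
0\le W_1(z)=-\lambda_{11}\mu_1-\lambda_{12}(\mu_2+d_2).
\]
Combining these inequalities, and then exchanging the indices, we get
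\[
s+\lambda_{12}d_2\le(\lambda_{11}^++\delta K)d_1,\qquad
s+\lambda_{21}d_1\le(\lambda_{22}^++\delta K)d_2.
\]
By \eqref{delta}, $d_1=d_2=s=0$. So $v$ and $W=-\Lambda v\ge0$ are constant. By
\eqref{Wy} and its analogue for $W_2$, we have $W=0$. Hence $v=0$, which
contradicts $s+\|v\|=1$.
\end{proof}

This completes the proof of (ii), for convex coercive Hamiltonians and for the
class \eqref{lin}.

\subsection{Non-existence for coercive Hamiltonians}

Suppose that \eqref{CE} is solvable for all coercive Hamiltonians. By (ii),
condition \eqref{C2} holds. By Lemma \ref{alg}, to prove \eqref{C3} it suffices
to exclude the two cases
\[
\text{(A)}\quad\lambda_{12}\le0,\ \ \lambda_{22}<0,\ \ \det\Lambda\ne0;
\qquad\quad
\text{(B)}\quad\lambda_{12}\le0\le\lambda_{22},\ \ \det\Lambda<0.
\]
In both cases we force one component to blow up within a finite distance. Fix
$U,\kappa,\phi,\ell$ as in Lemma \ref{gadget} and a point
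$x_0\notin\overline U$. Put
\[
K=\|D\phi\|,\qquad g(x)=d(x,x_0)/d(x_0,U).
\]
Then $g\ge0$, $g(x_0)=0$ and $g\ge1$ on $U$.

\begin{lemma}\label{blow}
Let $\delta,c>0$ and $N\ge0$. If $v\in C(M)$ satisfies $v\ge1$ on $M$ and
\[
\delta\sqrt{|Dv|}+N\kappa(x,Dv)\ge cv\quad\text{in }U
\]
in the viscosity sense, then $\delta\sqrt K\ge c$.
\end{lemma}

\begin{proof}
Let $\phi+1/v$ attain its maximum $b$ at $y$. Since $b>1$ and $1/v\le1$, we have
$\phi(y)>0$, so $y\in U$. The smooth function $1/(b-\phi)$ touches $v$ from below
at $y$, where its differential is $v(y)^2D\phi(y)$. By Lemma \ref{gadget}(a),
$\delta v(y)\sqrt{|D\phi(y)|}\ge cv(y)$.
\end{proof}

\noindent\textbf{Case (A).} Put $c=\min\{1/4,|\lambda_{22}|/2\}$, and fix
$\delta>0$ with $\delta\sqrt K<c$. Consider \eqref{k} with
\[
k_1=N|p|,\qquad k_2=\delta\sqrt{|p|}+N\kappa(x,p),\qquad f=(0,g).
\]
We show that there is no solution for large $N$. The constants below depend
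neither on $N$ nor on the solution. Let $u$ be a solution, and put $V=u-u(x_0)$
and $a=1+|u(x_0)|$. Then $|w|\le C_1(a+|V|)$ on $M$.

Given $x\in M$, let $\gamma$ be the curve from $x_0$ to $x$ in Lemma
\ref{gadget}(b). Put $S=\max_\gamma|V|$ and $E=C_1\ell(a+S)/N$. Since
$|Du_1|\le w_1/N$ and $\kappa(\cdot,Du_2)\le w_2/N$ almost everywhere,
\[
|V_1|\le E,\qquad-E\le V_2\le V_2(x)+E\qquad\text{along }\gamma.
\]
Hence $S\le E+V_2^+(x)$. If $\varepsilon:=2C_1\ell/N\le1$, this implies
$E\le\varepsilon(a+V_2^+(x))$. As $x$ is arbitrary,
\begin{equation}\label{V}
|V_1|\le\varepsilon(a+V_2^+),\qquad V_2\ge-\varepsilon a\qquad\text{on }M.
\end{equation}

Since $f(x_0)=0$, we have $w_i=w_i(x_0)+f_i-\lambda_{i1}V_1+|\lambda_{i2}|V_2$.
If $\lambda_{i2}<0$ and $N$ is large, \eqref{V} gives
\begin{equation}\label{wlow}
w_i\ge w_i(x_0)+f_i+\tfrac12|\lambda_{i2}|V_2^+-C_2\varepsilon a.
\end{equation}
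Evaluating at a zero of $w_i$, we get $0\le w_i(x_0)\le C_2\varepsilon a$. This
bound also holds for $i=1$ when $\lambda_{12}=0$. Indeed, then
$|Dw_1|\le|\lambda_{11}|w_1/N$ and $w_1$ has a zero, so $w_1\equiv0$.

Thus $|\Lambda u(x_0)|=|w(x_0)|\le C_2\varepsilon a$. Since $\Lambda$ is
invertible, $a\le2$ for large $N$. Enlarging $N$ again, we deduce from \eqref{V}
and \eqref{wlow} that $v:=2+V_2\ge1$ on $M$ and
\[
w_2\ge\tfrac12+\tfrac12|\lambda_{22}|V_2^+\ge cv\quad\text{in }U.
\]
This contradicts Lemma \ref{blow}.

\medskip
\noindent\textbf{Case (B).} Here $\beta:=\lambda_{22}+|\lambda_{12}|>0$. Consider
\eqref{k} with
\[
k_1=\delta\sqrt{|p|},\qquad k_2=\delta^2\sqrt{|p|},\qquad
f=\begin{cases}(0,\,g/|\lambda_{12}|)&\text{if }\lambda_{12}<0,\\
(g/\lambda_{22},\,0)&\text{if }\lambda_{12}=0.\end{cases}
\]
We show that there is no solution for small $\delta>0$. Let $u$ be a solution.
Then
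\begin{equation}\label{W}
0\le W:=\lambda_{22}w_1+|\lambda_{12}|w_2=g+|\det\Lambda|\,u_1.
\end{equation}
Since $|Du_1|\le\delta^{-2}w_1^2$ almost everywhere, for each $z\in M$ we have
\begin{equation}\label{slope}
|u_1(x)-u_1(z)|\le\bigl(\delta^{-2}w_1(z)^2+o(1)\bigr)d(x,z)\qquad(x\to z).
\end{equation}

We first prove that $u_1\ge0$. Let $x_1$ be a minimum point of $u_1$. Then
$w_1(x_1)=0$, so $u_1(x)-u_1(x_1)=o(d(x,x_1))$. If $\lambda_{12}<0$, the function
$w_1=-\lambda_{11}u_1+|\lambda_{12}|u_2$ is minimal at $x_1$. Hence
$u_2(x)\ge u_2(x_1)-o(d(x,x_1))$, and Lemma \ref{cone} gives $w_2(x_1)=0$.
Whether or not $\lambda_{12}$ vanishes, we therefore have $W(x_1)=0$. Now
\eqref{W} gives $g(x)\ge g(x_1)-o(d(x,x_1))$. This forces $x_1=x_0$, because
otherwise $g$ decreases at a constant rate along a minimizing geodesic from
$x_1$ to $x_0$. By \eqref{W}, $\min u_1=u_1(x_0)=0$.

Next, let $z$ be a maximum point of
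\[
w_2-w_1=f_2-f_1+(\lambda_{11}-\lambda_{21})u_1-\beta u_2.
\]
By \eqref{slope} and the Lipschitz continuity of $f$, we have
$u_2(x)\ge u_2(z)-L\,d(x,z)$ near $z$, where $L=C^2(1+\delta^{-2}w_1(z)^2)$ and
$C$ depends only on $\Lambda$ and $g$. If $C\delta\le1$, Lemma \ref{cone} gives
\[
w_2(z)\le\delta^2\sqrt L\le C\delta\bigl(\delta+w_1(z)\bigr)\le\delta+w_1(z).
\]
Hence $w_2\le w_1+\delta$ on $M$, and \eqref{W} yields
\[
\beta w_1\ge1-|\lambda_{12}|\delta+|\det\Lambda|\,u_1\quad\text{in }U.
\]
If also $|\lambda_{12}|\delta\le1/2$, then $w_1\ge c(1+u_1)$ in $U$, where
$c=\beta^{-1}\min\{1/2,|\det\Lambda|\}$. For $\delta\sqrt K<c$, this contradicts
Lemma \ref{blow} with $v=1+u_1$ and $N=0$.

Both cases are excluded, and Theorem \ref{T3} follows. \qed

\appendix

\section{Single Hamilton-Jacobi equations}\label{App}

The next proposition lists classical results; see \cite{LPV,Is,Tr}, and \cite{Fa}
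for (d) and (e). The proofs written for the torus apply to $M$ by working in
local charts.

\begin{proposition}\label{facts}
Let $F:T^*M\to\R$ be continuous. In (a)--(c), assume also that $F$ is coercive.
\begin{itemize}
\item[(a)] A continuous subsolution $v$ of $F(x,Dv)=0$ is Lipschitz and satisfies
$F(x,Dv)\le0$ almost everywhere. In particular, if there is such a subsolution,
then $\min_pF(x,p)\le0$ for all $x$.
\item[(b)] The equation $v+F(x,Dv)=0$ has a unique continuous solution, and every
continuous subsolution lies below every continuous supersolution.
\item[(c)] There is a unique constant $c(F)$ for which $F(x,Dv)=c(F)$ has a
solution. If $F(x,Dv)=a$ has a continuous subsolution, then $c(F)\le a$. If it
has a continuous supersolution, then $c(F)\ge a$.
\item[(d)] If continuous $F_n$ converge to $F$ locally uniformly, $v_n$ solves
$F_n(x,Dv_n)=0$ and $v_n\to v$ uniformly, then $v$ solves $F(x,Dv)=0$.
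\item[(e)] If $F$ is convex in $p$, $v$ is Lipschitz and $F(x,Dv)\le0$ almost
everywhere, then $v$ is a uniform limit of smooth functions $v_n$ with
$F(x,Dv_n)\le1/n$.
\end{itemize}
\end{proposition}

Applying (c) to constant functions, and (a) to a solution of $F(x,Dv)=c(F)$, we
obtain
\begin{equation}\label{cbounds}
\min_xF(x,0)\le c(F)\le\max_xF(x,0),\qquad c(F)\ge\max_x\min_pF(x,p).
\end{equation}

\begin{lemma}\label{cont}
Let $Z\subset\R^k$ be closed. Let $F(x,p,z)$ be continuous on $T^*M\times Z$, and
coercive in $p$ uniformly for $z$ in bounded sets. Then
$z\mapsto c(F(\cdot,\cdot,z))$ is continuous on $Z$. Moreover, the map sending
$\zeta\in C(M,Z)$ to the solution $v\in C(M)$ of $v+F(x,Dv,\zeta(x))=0$ is
continuous and sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
By comparison with constants, $\|v\|\le\max_x|F(x,0,\zeta(x))|$. For $\zeta$ in a
bounded set, the solutions are thus uniformly bounded, and they are
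equi-Lipschitz by coercivity. This gives compactness. Continuity follows from
stability and uniqueness.

If $z_n\to z$, the critical values $c_n$ of $F(\cdot,\cdot,z_n)$ are bounded by
\eqref{cbounds}. The solutions of $F(x,Dv,z_n)=c_n$ that vanish at a fixed point
are equi-Lipschitz. By stability, every limit point of $(c_n)$ is the critical
value of $F(\cdot,\cdot,z)$.
\end{proof}

\begin{lemma}\label{cone}
Let $F$ be continuous, let $v$ be a continuous supersolution of $F(x,Dv)=0$, and
let $L\ge0$. If $v(x)\ge v(z)-(L+o(1))d(x,z)$ as $x\to z$, then
$\max_{|p|\le L}F(z,p)\ge0$.
\end{lemma}

\begin{proof}
For $L'>L$, the function $v+L'd(\cdot,z)$ has a strict local minimum at $z$.
Hence $v+L'(\varepsilon^2+d(\cdot,z)^2)^{1/2}$ has local minimum points
$z_\varepsilon\to z$ as $\varepsilon\to0$. The added function is smooth near $z$
and $L'$-Lipschitz, so $\max_{|p|\le L'}F(z_\varepsilon,p)\ge0$. Let
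$\varepsilon\to0$ and then $L'\to L$.
\end{proof}

\end{document}
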